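# Guaranteed lower energy bounds of arbitrary order for the Gross–Pitaevskii problem, with or without rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every polynomial degree $k$ we construct a hybrid high-order (HHO) discretisation of the Gross–Pitaevskii energy whose minimum lies below the exact ground state energy on every mesh. General potentials and rotation are allowed. The bound has the optimal order $2k+2$. On graded polygonal meshes with smooth data, this rate needs no assumption on the ground states. We also remove the assumption that a global minimiser of a nonconvex discrete problem has been found. Without rotation, one linear eigenvalue problem certifies a bound of optimal order. With rotation and nondegenerate ground states, logarithmically many strongly convex problems do so.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. Let $0\le V\in L^3(\Omega)$, $A\in W^{1,\infty}(\Omega;\mathbb R^d)$ and $\kappa\ge0$. Functions are complex-valued. We write $(f,g)=\int_\Omega f\bar g$, $\|\cdot\|$ for the $L^2$ norm, and $\|\cdot\|_p$ for the $L^p$ norm. The Gross–Pitaevskii ground state energy is

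$$
E=\min_{v\in\mathbb S}\mathcal E(v),\qquad 
\mathcal E(v)=\underbrace{\|\nabla v-iAv\|^2}_{q(v)}+\underbrace{\int_\Omega V|v|^2+\frac\kappa2|v|^4}_{N(v)},
$$

where $\mathbb S=\{v\in H_0^1(\Omega):\|v\|=1\}$. Minimisers are called ground states. For $A=0$ this is twice the energy in [HL]. A rotating condensate corresponds to an affine $A$. Any trial function gives an upper bound for $E$, so the problem is to compute accurate lower bounds.

### Previous results

The following finite element results all concern $A=0$.

* Gallistl, Hauck, Liang and Peterseim [GHLP] obtained a guaranteed lower bound of order two by post-processing a mixed method.
* Hauck and Liang [HL] obtained one of order two without post-processing, for piecewise constant $V$ and under a mesh condition. They identify the lack of a higher-order Jensen inequality as the obstacle to higher order. They assume that a global discrete minimiser has been found, and leave its uniqueness open.
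* Zhang, Zhu and Chen [ZZC] proved a lower bound property for a lowest-order nonconforming element.
* Lu and Zhai [LZ] reached the order $2k+2-2\epsilon$, in our indexing, with a weak Galerkin method. Their bound holds only below an unspecified mesh size, so it is not guaranteed on a given mesh.

For linear problems, guaranteed HHO bounds appear in [CEP, Tr], and lowest-order bounds for general potentials in [CS]. For periodic models that are convex in the density, [BCD+] reduces energy bounds to bounds for the linearised eigenvalue problem. With rotation, the underlying convex relaxation can lie strictly below the ground state energy [Se]. I know of no earlier guaranteed lower bounds of optimal order for rotating condensates.

### New results

We prove a lower bound of any degree that holds on every mesh (Theorem 1) and converges at the optimal rate (Theorem 2). We show how to certify it without rotation (Theorem 3) and with rotation (Theorem 4). The analysis also settles the uniqueness question of [HL] on fine meshes (Proposition 7.1).

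The stabilisation is that of [Tr, HL]. Replacing an operator by a tractable minorant is the classical idea of intermediate problems [WS]. Branching only in a few nonconvex directions is a standard idea in global optimisation; see [KTT] and, in Hilbert space, [HC].

## 2. The method and the main theorems

Let $\mathcal T_h$ be a conforming simplicial mesh, with element diameters $h_T$, mesh size function $h_{\mathcal T}$, and $h=\max h_T$. Fix $k\ge0$ and $0<\sigma\le\frac12$. Let $\mathcal P_j$ be the space of discontinuous piecewise polynomials of degree at most $j$, with $L^2$ projection $\Pi_j$, and put $\Pi=\Pi_{k+1}$. On a face $F$, let $\Pi_F$ be the $L^2$ projection onto $\mathcal P_k(F)$. For a Hermitian form $b$ we write $b(v)=b(v,v)$.

Let $X$ be the space of pairs $\hat v=(v,(v_F)_F)$ with $v\in L^2(\Omega)$, $v_F\in\mathcal P_k(F)$, and $v_F=0$ on boundary faces. For now the cell component $v$ is not discretised. Define $G\hat v\in\mathcal P_k^d$ by

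$$
(G\hat v,\tau)_T=-(v,\operatorname{div}\tau)_T+\sum_{F\subset\partial T}(v_F,\tau\cdot\nu_T)_F\qquad(\tau\in\mathcal P_k(T)^d),
$$

where $\nu_T$ is the outer normal. Let $R\hat v\in\mathcal P_{k+1}$ have the same cell means as $v$, with $\nabla_hR\hat v$ equal to the $L^2$ projection of $G\hat v$ onto $\nabla_h\mathcal P_{k+1}$. With $\ell_{TF}=(d+1)|F|h_T^2/|T|$, set

$$
S_T(\hat v)=h_T^{-2}\|v-R\hat v\|_T^2+\sum_{F\subset\partial T}\ell_{TF}^{-1}\|\Pi_F(v_F-R\hat v|_T)\|_F^2,\qquad S=\sum_TS_T,
$$

$$
a_h(\hat v)=\|\hat v\|_a^2=\|\nabla_hR\hat v\|^2+\sigma S(\hat v).
$$

For $v\in\mathcal P_{k+1}$ this is the form of [HL]. With $\alpha=\|A\|_\infty$, the discrete kinetic energy is

$$
q_h(\hat v)=a_h(\hat v)-2\operatorname{Re}(G\hat v,iAv)+\|\Pi_k(Av)\|^2-2\|(1-\Pi_k)(A\Pi v)\|^2-2\alpha^2\|v-\Pi v\|^2 .
$$

We discretise the other terms through their convex duals. Put $N_h=J_2+\frac\kappa2J_4$, where

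$$
J_2(v)=\max_{p\in\mathcal P_{k+1}}\big[2\operatorname{Re}(Vp,v)-(Vp,p)\big],\qquad
J_4(v)=\max_{g\in\mathcal P_{3k+3}}\Big[4\operatorname{Re}(g,v)-3\int_\Omega|g|^{4/3}\Big].
$$

Both are concave maximisation problems that decouple over the cells. The discrete energy is

$$
\mathcal E_h(\hat v)=q_h(\hat v)+N_h(v).
$$

On each cell choose a finite-dimensional space $Y_T\subset L^2(T)$ that **strictly** contains

$$
Z_T=\mathcal P_{3k+3}(T)+V\mathcal P_{k+1}(T)+A\cdot\mathcal P_k(T)^d .
$$

For a rotating harmonic trap, $Y_T=\mathcal P_{3k+4}(T)$ will do. Finally put

$$
X_h=\{\hat v\in X:v|_T\in Y_T\ \text{for all }T\},\qquad E_h=\min\{\mathcal E_h(\hat v):\hat v\in X_h,\ \|v\|=1\}.
$$

**Theorem 1 (lower bound).** *On every mesh and for every $k$, the minimum $E_h$ is attained, and every ground state $u$ satisfies*

$$
E_h+\tfrac15\min_{p\in\mathcal P_{k+1}}\|\nabla_h(u-p)\|^2\le E .
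$$

Constants $C$, the constants in $\lesssim$, and thresholds $h_0>0$ may depend on the data, $k$, $\sigma$ and shape regularity, but not otherwise on the mesh. Quasi-uniformity is not assumed. For $\tau\in H(\operatorname{div})$ and $u\in\mathcal D:=\{u\in H_0^1:\Delta u\in L^2\}$, define

$$
\omega(\tau)=\|(1-\Pi_k)\tau\|+\|h_{\mathcal T}(1-\Pi_k)\operatorname{div}\tau\|,
$$

$$
\eta_h(u)=\min_{p\in\mathcal P_{k+1}}\|\nabla_h(u-p)\|+\omega(\nabla u)+\omega(Au).
$$

If $u\in H^{k+2}$ and $A\in W^{k+1,\infty}$ piecewise, then $\eta_h(u)\lesssim h^{k+1}$. Put $s=1$ if $\Omega$ is convex and $s=\frac12$ otherwise.

Some statements use the following growth condition.

> **(G)** There are $\gamma>0$ and finitely many ground states $u_l$ such that $\mathcal E(y)-E\ge\gamma\min_{l,\theta}\|y-e^{i\theta}u_l\|_{H^1}^2$ for all $y\in\mathbb S$.

This always holds for $A=0$ (Section 7). With rotation it expresses the usual assumption that ground states are nondegenerate up to phase; compare [HY]. Under (G) we write $\eta_h=\max_l\eta_h(u_l)$.

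For $d=2$, let $r(x)$ be the distance to the corners of $\Omega$. Call a mesh *graded with parameter* $H\le1$ if

* $h_T\lesssim H^{2k+2}$ on cells that touch a corner, and
* $h_T\lesssim H(\inf_Tr)^{1-1/(2k+2)}$ on all other cells.

Shape-regular graded meshes with $O(H^{-2})$ cells are classical [BNZ].

**Theorem 2 (optimal order).**

1. *In all cases, $E-E_h\lesssim h^{2s}$.*
2. *Under* (G), *$E-E_h\lesssim\eta_h^2$ for $h\le h_0$.*
3. *Let $d=2$ and let $V,A$ be smooth on $\overline\Omega$. On graded meshes,*
$$0\le E-E_h\lesssim H^{2k+2}.$$
*No regularity, uniqueness or nondegeneracy of ground states is assumed.*

This is the order of the upper bounds given by conforming elements of degree $k+1$.

The number $E_h$ is a global minimum of a nonconvex problem, and a local solver only bounds it from above. The next two theorems give bounds that can be certified.

For $0\le W\in L^3$, let $\lambda_h^{\rm lin}(W)$ be the value of $E_h$ when $(V,\kappa)$ is replaced by $(W,0)$. It is the smallest eigenvalue of a sparse Hermitian matrix pencil.

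**Theorem 3 (certificate without rotation).** *Let $A=0$ and let $u$ be a ground state. For any $v\in\mathbb S$ put*

$$L_h(v)=\lambda_h^{\rm lin}(V+\kappa|v|^2)-\tfrac\kappa2\|v\|_4^4.$$

*On every mesh,*

$$
L_h(v)\le E\le\mathcal E(v),\qquad \tfrac\kappa2\big\||v|^2-|u|^2\big\|^2\le\mathcal E(v)-L_h(v).
$$

*If $\mathcal E(v)\le M$ and $h\le h_0(M)$, then*

$$\mathcal E(v)-L_h(v)\le C(M)\big(\mathcal E(v)-E+\eta_h(u)^2\big).$$

The certificate needs no information about the spectral gap. Through the density bound it also encloses the chemical potential $E+\frac\kappa2\|u\|_4^4$.

**Theorem 4 (certificate with rotation).** *There is an integer $n$, independent of the mesh, with the following property. For $h\le h_0$ and $0<\varepsilon\le\frac12$, the algorithm of Section 8 returns a number $L$ with*

$$
E_h-C\varepsilon^2\le L\le E_h\le E .
$$

*It solves, inexactly, at most $C\varepsilon^{-2n}$ strongly convex problems on $X_h$. If* (G) *holds and $\varepsilon\ge\eta_h$, it solves at most $C\log(1/\varepsilon)$ such problems, and $E-L\lesssim\varepsilon^2$.*

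The guarantee $L\le E$ rests on a matrix inequality that can be checked. It requires no knowledge of $h_0$ or of (G).

## 3. Proof of Theorem 1

For $v\in H_0^1$ put $Iv=(v,(\Pi_Fv)_F)\in X$ and $e_v=v-RIv$. Integration by parts gives $GIv=\Pi_k\nabla v$. Hence $e_v$ has zero cell means, $\nabla_he_v\perp\nabla_h\mathcal P_{k+1}$, and

$$\|\nabla_he_v\|=\min_{p\in\mathcal P_{k+1}}\|\nabla_h(v-p)\|.$$

Write $B(v)=(V+\kappa|v|^2)v$, so that $N'(v)\varphi=2\operatorname{Re}(B(v),\varphi)$.

**Lemma 3.1 (a Jensen inequality of higher order).** *For $v\in H_0^1$ we have $N_h(v)\le N(v)$. For $v\in L^2$ and $p\in\mathcal P_{k+1}$,*

$$
N_h(v)\ge N(p)+2\operatorname{Re}(B(p),v-p).\tag{1}
$$

*Moreover, $J_2$ is a nonnegative Hermitian form, and $J_4$ is nonnegative, continuous and convex, with $J_4(tv)=|t|^4J_4(v)$ for $t\in\mathbb C$.*

*Proof.* The first claim follows from $2|p||v|\le|p|^2+|v|^2$ and $4|g||v|\le3|g|^{4/3}+|v|^4$. For (1), insert $p$ in $J_2$ and $g=|p|^2p$ in $J_4$. The maximiser in $J_2$ can be chosen to depend linearly on $v$, so $J_2$ is a Hermitian form. The function $J_4$ is a finite-valued supremum of affine functions of finitely many moments of $v$. The substitution $g\mapsto|t|^2tg$ gives its homogeneity. ∎

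The maximiser $g$ in $J_4$ satisfies $|g|^{-2/3}g-v\perp\mathcal P_{3k+3}$. It follows that

$$J_4(v)=\min\{\|y\|_4^4:y-v\perp\mathcal P_{3k+3}\}.$$

With $\mathcal P_0$ in place of $\mathcal P_{3k+3}$, the bound $J_4(v)\le\|v\|_4^4$ is exactly Jensen's inequality.

**Lemma 3.2.** *The Hermitian form $D(v)=q(v)-q_h(Iv)$ on $H_0^1$ satisfies*

$$
\tfrac15\|\nabla_he_v\|^2\le D(v)\lesssim\|\nabla_he_v\|^2+\|(1-\Pi_k)(Av)\|^2 .
$$

*Proof.* Write $e=e_v$. The Poincaré inequality on convex sets [Be] gives $\|e\|_T\le\pi^{-1}h_T\|\nabla e\|_T$. Let $x_T$ be the barycentre of $T$. The divergence theorem for $(x-x_T)|e|^2$ gives

$$
d\,h_T^2\sum_{F\subset\partial T}\ell_{TF}^{-1}\|e\|_F^2\le d\|e\|_T^2+2h_T\|e\|_T\|\nabla e\|_T .
$$

Therefore

$$
\sigma S(Iv)\le\tfrac12\big(\tfrac2{\pi^2}+\tfrac2{d\pi}\big)\|\nabla_he\|^2\le\tfrac3{10}\|\nabla_he\|^2.\tag{2}
$$

Let $\xi=(1-\Pi_k)(Av)$. Since $\xi\perp\mathcal P_k^d$, we have $(\nabla v-GIv,iAv)=(\nabla_he,i\xi)$. Expanding $q$ gives

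$$
D(v)=\|\nabla_he\|^2-\sigma S(Iv)-2\operatorname{Re}(\nabla_he,i\xi)+\|\xi\|^2+2\|(1-\Pi_k)(A\Pi v)\|^2+2\alpha^2\|v-\Pi v\|^2 .
$$

The last two terms together are at least $\|\xi\|^2$. Also $2\|\nabla_he\|\|\xi\|\le\frac12\|\nabla_he\|^2+2\|\xi\|^2$. With (2), this proves the lower bound. The upper bound follows from

$$
\|v-\Pi v\|\le\|e\|\lesssim h\|\nabla_he\|,\qquad\|(1-\Pi_k)(A\Pi v)\|\le\|\xi\|+\alpha\|v-\Pi v\|.\tag{3}
$$

∎

**Lemma 3.3.** *For $\hat v\in X$ and $\tau\in H(\operatorname{div})$,*

$$
\|G\hat v\|+\|v\|\lesssim\|\hat v\|_a,\qquad|(\operatorname{div}\tau,v)+(\tau,G\hat v)|\lesssim\omega(\tau)\|\hat v\|_a .
$$

*In particular, $\|\cdot\|_a$ is a norm on $X$.*

*Proof.* Let $\phi$ belong to the Raviart–Thomas space $RT_k(T)\supset\mathcal P_k(T)^d$. Its normal traces have degree at most $k$, so

$$
(\operatorname{div}\phi,v)_T-\sum_F(\phi\cdot\nu_T,v_F)_F+(\phi,\nabla R\hat v)_T
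=(\operatorname{div}\phi,v-R\hat v)_T-\sum_F(\phi\cdot\nu_T,\Pi_F(v_F-R\hat v))_F .
$$

By inverse estimates, the right side is bounded by $C\|\phi\|_TS_T(\hat v)^{1/2}$. For $\phi\in\mathcal P_k(T)^d$, the left side equals $(\phi,\nabla R\hat v-G\hat v)_T$. Hence $\|G\hat v-\nabla R\hat v\|_T\lesssim S_T(\hat v)^{1/2}$, which bounds $\|G\hat v\|$.

It follows that

$$
\Theta_T(\phi)=(\operatorname{div}\phi,v)_T-\sum_F(\phi\cdot\nu_T,v_F)_F+(\phi,G\hat v)_T
$$

vanishes on $\mathcal P_k(T)^d$ and is bounded by $C\|\phi\|_TS_T(\hat v)^{1/2}$ on $RT_k(T)$.

By the equivalence of local and global best approximations [EGSV], there is an $H(\operatorname{div})$-conforming $\tau_h\in RT_k(\mathcal T_h)$ with $\operatorname{div}\tau_h=\Pi_k\operatorname{div}\tau$ and $\|\tau-\tau_h\|\lesssim\omega(\tau)$. Its face terms cancel on summation, so

$$
(\operatorname{div}\tau,v)+(\tau,G\hat v)=\sum_T\Theta_T(\tau_h-\Pi_k\tau)+(\tau-\tau_h,G\hat v)+((1-\Pi_k)\operatorname{div}\tau,v-\Pi_0v).
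$$

Since $h_T^{-1}\|v-\Pi_0v\|_T\le h_T^{-1}\|v-R\hat v\|_T+\|\nabla R\hat v\|_T$, the second estimate follows.

To bound $\|v\|$, apply it to $\tau=\nabla\psi$, where $\psi\in H_0^1$ solves $\Delta\psi=v$. Here $\|\tau\|+\omega(\tau)\lesssim\|v\|$. Finally, $\|\hat v\|_a=0$ implies $v=R\hat v=0$, and then $v_F=0$. ∎

Fix $C_G$ with $\|G\hat v\|\le C_G\|\hat v\|_a$ on the meshes considered. It can be computed from element matrices. With $\mu=2(1+C_G^2)\alpha^2$, Young's inequality gives

$$
\tfrac12\|\hat v\|_a^2\le q_h(\hat v)+\mu\|v\|^2\lesssim\|\hat v\|_a^2 .\tag{4}
$$

*Proof of Theorem 1.* By (4) and $N_h\ge0$, the minimum $E_h$ is attained.

Let $\hat v\in X$ and split $v=v_Z+v_\perp$, with $v_Z|_T\in Z_T$ and $v_\perp|_T\perp Z_T$. The quantities $G\hat v$, $R\hat v$, $\Pi v$, $\Pi_k(Av)$ and $N_h(v)$ do not depend on $v_\perp$. Hence

$$
\mathcal E_h(\hat v)=\mathcal E_h(v_Z,(v_F)_F)+\sum_T(\sigma h_T^{-2}-2\alpha^2)\|v_\perp\|_T^2 .
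$$

Choose a unit vector $\zeta_T\in Y_T$ orthogonal to $Z_T$. Replacing $v_\perp|_T$ by $\|v_\perp\|_T\zeta_T$ gives an element of $X_h$ with the same energy and mass. Thus $E_h$ is also the constrained minimum over all of $X$. By Lemmas 3.1 and 3.2,

$$
E_h\le\mathcal E_h(Iu)\le\mathcal E(u)-\tfrac15\|\nabla_he_u\|^2 .\qquad∎
$$

## 4. Comparing discrete and continuous energies

**Convention.** From now on we add $\mu\|v\|^2$ to $q$, $q_h$, $\mathcal E$ and $\mathcal E_h$. This adds $\mu$ to $E$ and $E_h$, and leaves $D$, the minimisers and (G) unchanged. For $A=0$ we have $\mu=0$.

By (4) and Lemma 3.2, we now have $q_h\ge\frac12a_h$, $E_h>0$ and $q(v)\ge\frac15\|\nabla v\|^2$. The operator $K$ associated with $q$ has domain $\mathcal D$, and

$$
Ku=-\operatorname{div}\tau+iA\cdot\tau+\mu u,\qquad\tau=\nabla u-iAu .
$$

On $\mathcal D$ we have $\|u\|_{H^{1+s}}\lesssim\|\Delta u\|\lesssim\|Ku\|$. The first estimate is in [JK] for Lipschitz domains and in [Gr] for convex ones. Consequently

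$$
\eta_h(u)\lesssim h^s\|Ku\|.\tag{5}
$$

**Lemma 4.1.** *For $u\in\mathcal D$ and $\hat z\in X$, we have $|(Ku,z)-q_h(Iu,\hat z)|\lesssim\eta_h(u)\|\hat z\|_a$.*

*Proof.* Use $GIu=\Pi_k\nabla u$ and $(\nabla_hRIu,\nabla_hR\hat z)=(\nabla_hRIu,G\hat z)$. With $\tau$ as above,

$$
\begin{aligned}
(Ku,z)-q_h(Iu,\hat z)={}&-\big[(\operatorname{div}\tau,z)+(\tau,G\hat z)\big]+(\nabla_he_u,G\hat z)-\sigma S(Iu,\hat z)\\
&+(iA\cdot(1-\Pi_k)\tau,z)+2((1-\Pi_k)(A\Pi u),A\Pi z)+2\alpha^2(u-\Pi u,z).
\end{aligned}
$$

Each term is bounded by Lemma 3.3, (2) and (3). ∎

The adjoint of $I$ splits the discrete kinetic energy exactly into a conforming part and a nonnegative remainder.

**Lemma 4.2.** *For $\hat v\in X$, define $w\in H_0^1$ by $q(w,\varphi)=q_h(\hat v,I\varphi)$ for all $\varphi\in H_0^1$. Put $z=v-w$. Then $q_h(\hat v)=q(w)+\delta^2$ for some $\delta\ge0$, and*

$$
\|\nabla_he_w\|\lesssim\delta,\qquad\|z\|\lesssim h^s\delta,\qquad|(Ku,z)|\lesssim\eta_h(u)\,\delta\quad(u\in\mathcal D).
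$$

*Proof.* Let $\hat z=\hat v-Iw$, whose cell component is $z$. The definition of $w$ gives $q_h(\hat z,I\varphi)=D(w,\varphi)$. Therefore

$$
q_h(\hat v)=q_h(Iw)+2D(w)+q_h(\hat z)=q(w)+\delta^2,\qquad\delta^2:=D(w)+q_h(\hat z).
$$

Lemma 3.2 gives the first estimate. By Cauchy–Schwarz for $D$,

$$|q_h(Iu,\hat z)|=|D(u,w)|\le D(u)^{1/2}\delta\lesssim\eta_h(u)\delta.$$

Lemma 4.1 now gives the third estimate. Taking $u=K^{-1}z$ and using (5) gives the second. ∎

For $y\in\mathbb S$ define

$$
\lambda(y)=q(y)+(B(y),y),\qquad f(y)=\lambda(y)y-B(y).
$$

Every ground state satisfies $Ku=f(u)$. The map $B:L^6\to L^2$ is Lipschitz on bounded sets. Hence $f$ is Lipschitz from $H^1$-bounded subsets of $\mathbb S$ to $L^2$.

**Proposition 4.3.** *Let $M>0$ and $h\le h_0(M)$. Let $\hat v\in X$ satisfy $\|v\|=1$ and $\mathcal E_h(\hat v)\le M$. There is $y\in\mathbb S$ with $\|y\|_{H^1}\le C$ such that, for every $u\in\mathcal D$,*

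$$
\mathcal E(y)+\|v-y\|^2\le\mathcal E_h(\hat v)+C\eta_h(u)^2+Ch^{2s}\|f(y)-Ku\|^2 .\tag{6}
$$

*The constants depend on $M$, and on $V,\kappa$ only through upper bounds for $\|V\|_3$ and $\kappa$.*

*Proof.* Take $w,z,\delta$ from Lemma 4.2. Then $q(w)+\delta^2\le M$, so $\|z\|\le\frac12$ for small $h$. Put $y=w/\|w\|$. Since $|\|w\|-1|\le\|z\|$,

$$
\|y\|_{H^1}\lesssim1,\qquad\|v-y\|+\|w-y\|_{H^1}\lesssim\|z\|\lesssim h^s\delta .
$$

*The nonlinear term.* Let $p=\Pi w$, so that $w-p=(1-\Pi)e_w$. The local Poincaré and Sobolev inequalities, with the $L^6$ stability of $\Pi$, give $\|w-p\|\lesssim h\delta$ and $\|w-p\|_6\lesssim\delta$. By interpolation, $\|w-p\|_3^2\lesssim h\delta^2$. Taylor's formula and Hölder's inequality yield

$$
N(w)-N(p)-2\operatorname{Re}(B(p),w-p)\lesssim\int_\Omega(V+|w|^2+|p|^2)|w-p|^2\lesssim h\delta^2 .
$$

Also $\|B(p)-B(y)\|\lesssim\|p-y\|_6\lesssim\delta$. Apply (1) with $v-p=(w-p)+z$ to get

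$$
N_h(v)\ge N(w)+2\operatorname{Re}(B(y),z)-Ch^s\delta^2 .\tag{7}
$$

*Normalisation.* Let $t=\|w\|^2$. From $\|w+z\|=1$ we obtain $t-1=-2\operatorname{Re}(y,z)+O(\|z\|^2)$. Since $t^2\ge1+2(t-1)$,

$$
\mathcal E(w)\ge\mathcal E(y)+(t-1)\lambda(y)\ge\mathcal E(y)-2\lambda(y)\operatorname{Re}(y,z)-Ch^{2s}\delta^2 .\tag{8}
$$

*Conclusion.* Insert (7) and (8) into $\mathcal E_h(\hat v)=q(w)+\delta^2+N_h(v)$. For small $h$,

$$
\mathcal E_h(\hat v)\ge\mathcal E(y)+\tfrac12\delta^2-2\operatorname{Re}(f(y),z).
$$

By Lemma 4.2, $|(f(y),z)|\lesssim\delta\big(\eta_h(u)+h^s\|f(y)-Ku\|\big)$. Young's inequality and $\|v-y\|^2\le\delta^2/4$ give (6). ∎

## 5. An exact convex reduction

The next lemma is used twice: to remove nondegeneracy from Theorem 2(3), and to construct the algorithm of Theorem 4.

Let $(\mathcal X,b,\mathcal F,E_*)$ stand for either $(H_0^1,q,\mathcal E,E)$ or $(X_h,q_h,\mathcal E_h,E_h)$. Write $v$ for the $L^2$ component of $x\in\mathcal X$. Fix $\Lambda\ge3E$ and an $L^2$-orthogonal projection $P$ of finite rank such that

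$$
2\Lambda\|v-Pv\|^2\le b(x)\qquad(x\in\mathcal X).\tag{9}
$$

For $c\in\operatorname{ran}P$ define

$$
\chi_c(v)=1-\|v\|^2+\|Pv-c\|^2,\qquad\Psi_c(x)=\mathcal F(x)+\Lambda\max\{\chi_c(v),0\}.
$$

**Lemma 5.1.**

1. *$\Psi_c-\frac12b$ is convex. Thus $\Psi_c$ has a unique minimiser $m$, and $\Psi_c(x)\ge\Psi_c(m)+\frac12b(x-m)$.*
2. *If $\|v\|=1$, then $\Psi_c(x)=\mathcal F(x)+\Lambda\|Pv-c\|^2$.*
3. *$\Psi_c\ge E_*$ on $\mathcal X$. More precisely, with $t=\|v\|^2$,*
$$
\Psi_c(x)-E_*\ge E_*\max\{|1-t|,\|Pv-c\|^2\}+\min\{t,1\}^2\big(\mathcal F(x/\sqrt t)-E_*\big),
$$
*where the last term is omitted if $t=0$.*

*Proof.* We have $\chi_c(v)=1+\|c\|^2-2\operatorname{Re}(v,c)-\|v-Pv\|^2$. The functional $\mathcal F-b$ is convex. By (9), $\Psi_c-\frac12b$ is therefore the maximum of two continuous convex functionals. This proves part 1. Part 2 is immediate.

For part 3 put $\rho=\|Pv-c\|^2$. If $t=0$, then $\Psi_c(x)\ge3E_*(1+\rho)$. Otherwise let $\widetilde F=\mathcal F(x/\sqrt t)\ge E_*$. As $\mathcal F$ is a sum of nonnegative terms of degrees two and four, $\mathcal F(x)\ge\min\{t,t^2\}\widetilde F$. For $t\ge1$,

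$$
\Psi_c(x)\ge\widetilde F+E_*(t-1)+E_*\max\{\rho-(t-1),0\}=\widetilde F+E_*\max\{t-1,\rho\}.
$$

For $t<1$, the inequality $t^2\ge1-2(1-t)$ gives

$$
\Psi_c(x)\ge t^2\widetilde F+3E_*(1-t+\rho)\ge E_*+t^2(\widetilde F-E_*)+E_*(1-t+\rho).\qquad∎
$$

## 6. Proof of Theorem 2

Since $0<E_h\le E$, parts 1 and 3 need proof only for small $h$.

**Part 1.** Apply (6) to a discrete minimiser, with $u=0$.

**Part 2.** Let $\|v\|=1$ and $\mathcal E_h(\hat v)\le E+1$. In (6) choose the ground state $u$ nearest to $y$ in $H^1$. Then

$$\|f(y)-Ku\|=\|f(y)-f(u)\|\lesssim\|y-u\|_{H^1}.$$

For small $h$, condition (G) absorbs the last term of (6). Hence, for some $\gamma'>0$ independent of the mesh,

$$
E+\gamma'\min_{l,\theta}\|v-e^{i\theta}u_l\|^2\le\mathcal E_h(\hat v)+C\eta_h^2 .\tag{10}
$$

Apply this to a discrete minimiser.

**Part 3.** Without (G), $y$ need not be quantitatively close to a ground state. We compare it instead with the solution of an equation with polynomial forcing.

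*Step 1: the comparison function.* Put $\Lambda=3E$. Let $P$ be the projection onto global polynomials on $\Omega$ of a fixed degree. The embedding $H_0^1\subset L^2$ is compact and polynomials are dense in $L^2$. So (9) holds on $H_0^1$ if the degree is large enough.

Let $y$ be given by Proposition 4.3 for a discrete minimiser. Let $m\in H_0^1$ minimise the continuous functional $\Psi_c$ with $c=Py$. Lemma 5.1 gives

$$
\mathcal E(y)=\Psi_c(y)\ge E+\tfrac12q(y-m),\qquad q(m)\le\mathcal E(y)\lesssim1 .\tag{11}
$$

The functional $\Psi_c$ is the maximum of the convex $C^1$ functionals $\mathcal E$ and $\mathcal E+\Lambda\chi_c$. A convex combination of their derivatives therefore vanishes at $m$. Thus $m\in\mathcal D$, and for some $\vartheta\in[0,\Lambda]$,

$$
Km+B(m)=\vartheta m+\vartheta P(y-m).\tag{12}
$$

In particular $\|Km+B(y)-\vartheta y\|\lesssim\|y-m\|_{H^1}$. Taking the inner product with $y$ gives $|\lambda(y)-\vartheta|\lesssim\|y-m\|_{H^1}$. Hence

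$$\|f(y)-Km\|\lesssim\|y-m\|_{H^1}.$$

Now use (6) with $u=m$. For small $h$, (11) absorbs the last term, and

$$
E-E_h\lesssim\eta_h(m)^2 .\tag{13}
$$

*Step 2: uniform regularity of $m$.* Let $\mathcal K^j_\beta$ be the space with squared norm $\sum_{|\iota|\le j}\|r^{|\iota|-\beta}\partial^\iota v\|^2$. Kondratiev's theorem (see [BNZ]) gives

$$
\|v\|_{\mathcal K^{j+2}_{1+a}}\lesssim\|\Delta v\|_{\mathcal K^j_{a-1}}\qquad(v\in H_0^1,\ j\ge0),
$$

whenever $0\le a<\pi/\phi_{\max}$, where $\phi_{\max}<2\pi$ is the largest interior angle. We take $a=\frac12$.

By (12), $\Delta m$ is a sum of smooth multiples of $m$ and $\nabla m$, the term $\kappa|m|^2m$, and a polynomial of fixed degree and bounded norm. Thus $\|\Delta m\|\lesssim1$, and $m$ is bounded in $\mathcal K^2_{3/2}$.

Suppose that $m$ is bounded in $\mathcal K^{j+1}_{3/2}\subset\mathcal K^{j+1}_1$ for some $j\ge1$. The space $\mathcal K^{j+1}_1$ is an algebra, because on each dyadic annulus around a corner its norm is equivalent to the rescaled $H^{j+1}$ norm. So all terms of $\Delta m$ are bounded in $\mathcal K^j_{-1/2}$, and $m$ is bounded in $\mathcal K^{j+2}_{3/2}$. By induction, $\|m\|_{\mathcal K^{k+2}_{3/2}}\lesssim1$, uniformly in the mesh.

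*Step 3: approximation.* On a cell that touches no corner, the contribution to $\eta_h(m)$ is at most

$$
Ch_T^{k+1}\|m\|_{H^{k+2}(T)}\lesssim H^{k+1}\sum_{|\iota|\le k+2}\|r^{k+1/2}\partial^\iota m\|_T .
$$

On a corner cell we have $r\le h_T\lesssim H^{2k+2}$, and the contribution is at most

$$
C\big(\|m\|_{H^1(T)}+h_T\|\Delta m\|_T\big)\lesssim H^{k+1}\big(\|r^{-1/2}(|m|+|\nabla m|)\|_T+\|\Delta m\|_T\big).
$$

Summing squares gives $\eta_h(m)\lesssim H^{k+1}$, and (13) completes the proof. ∎

Steps 2 and 3 also apply to ground states. In this setting, under (G), Theorem 4 therefore certifies $E$ to accuracy $O(H^{2k+2})$ with $O(1+|\log H|)$ convex problems.

## 7. The non-rotating case

Let $A=0$. We use the following classical facts; see [CCM]. There is a positive ground state $u$. With $W_*=V+\kappa|u|^2$, it is an eigenfunction for the lowest eigenvalue $\lambda$ of $-\Delta+W_*$, and this eigenvalue is simple. Also $u\in L^\infty$, because $\Delta u\in L^2$ and $d\le3$.

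Put $Q(w)=\|\nabla w\|^2+((W_*-\lambda)w,w)$. The spectral gap and the bound $Q(w)\ge\|\nabla w\|^2-\lambda\|w\|^2$ imply

$$
Q(w)\gtrsim\|w-(w,u)u\|_{H^1}^2\qquad(w\in H_0^1).\tag{14}
$$

Completing the square gives

$$
\mathcal E(y)-E=Q(y)+\tfrac\kappa2\big\||y|^2-|u|^2\big\|^2\qquad(y\in\mathbb S).\tag{15}
$$

Choose the phase of $u$ so that $t=(y,u)\ge0$. Then $1-t\le1-t^2=\|y-tu\|^2\le1$, and (14) gives $Q(y)\ge\gamma\|y-u\|_{H^1}^2$. In particular, (G) holds.

*Proof of Theorem 3.* Let $W=V+\kappa|v|^2$. Let $\mathcal E^W$ and $f^W$ refer to the data $(W,0)$. We use the linearisation principle that also underlies [BCD+]:

$$
\mathcal E^W(y)-\tfrac\kappa2\|v\|_4^4=\mathcal E(y)-\tfrac\kappa2\big\||y|^2-|v|^2\big\|^2 .\tag{16}
$$

By Theorem 1, $\lambda_h^{\rm lin}(W)\le\mathcal E^W(u)$. Hence $L_h(v)\le E$. The density bound follows from (15).

Now let $\mathcal E(v)\le M$. Then $\|W\|_3$ and $\lambda_h^{\rm lin}(W)$ are bounded in terms of $M$. Apply Proposition 4.3 to a discrete minimiser for the data $(W,0)$, and let $y$ be the resulting function. Choose the phase of $u$ as above, and put

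$$e=\|y-u\|_{H^1},\qquad\beta=\|W-W_*\|.$$

By (15), $\beta^2\le2\kappa(\mathcal E(v)-E)$.

The function $f^W(u)-Ku$ is the component of $(W_*-W)u$ orthogonal to $u$. Its norm is at most $\beta\|u\|_\infty$. Hence $\|f^W(y)-Ku\|\lesssim e+\beta$.

By (15) and (16),

$$
\begin{aligned}
\mathcal E^W(y)-\tfrac\kappa2\|v\|_4^4&=E+Q(y)+(W-W_*,|y|^2-|u|^2)-\tfrac\kappa2\big\||v|^2-|u|^2\big\|^2\\
&\ge E+\gamma e^2-C\beta e-(\mathcal E(v)-E).
\end{aligned}
$$

Combining this with (6) gives

$$
E-L_h(v)\le\mathcal E(v)-E-\gamma e^2+C\beta e+C\eta_h(u)^2+Ch^{2s}(e^2+\beta^2).
$$

For small $h$, Young's inequality removes the terms containing $e$. ∎

The usual spectral gap argument, combined with Lemma 4.2, also gives uniqueness for the unmodified method of [HL].

**Proposition 7.1.** *Let $A=0$, let $\Omega$ be convex and let $V\in L^\infty$. For any $k\ge0$ and any $\sigma>0$, minimise $a_h(\hat v)+N(v)$ over real $\hat v\in X$ with $v\in\mathcal P_{k+1}$ and $\|v\|=1$. For $h\le h_0$, the minimiser is unique up to sign.*

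*Proof.* Let $\hat u_h$ be a minimiser, with multiplier $\lambda_h$ and $(u_h,u)\ge0$, where $u>0$. By [HL, Theorem 4.2 and its proof], $u_h\to u$ in $L^2$, $\lambda_h\to\lambda$, and $\|u_h\|_6\lesssim1$. Hence $\|u_h^2-u^2\|_{3/2}\to0$. Define

$$
Q_h(\hat v)=a_h(\hat v)+((V+\kappa u_h^2-\lambda_h)v,v).
$$

Let $a_h'\le a_h$ be the form with parameter $\min\{\sigma,\frac12\}$. Take $\hat v$ with $v\in\mathcal P_{k+1}$ and $(v,u)=0$, and apply Lemma 4.2 to $a_h'$. Then $|(w,u)|\le\|z\|\lesssim h\delta$. By (14), for small $h$,

$$
a_h'(\hat v)+((W_*-\lambda)v,v)\ge Q(w)+\delta^2-Ch\,a_h'(\hat v)\gtrsim a_h'(\hat v).
$$

The discrete Sobolev inequality [HL, Lemma A.3] gives $\|v\|_6^2\lesssim a_h'(\hat v)$. So replacing $W_*-\lambda$ by $V+\kappa u_h^2-\lambda_h$ changes the left side by $o(1)a_h'(\hat v)$. Thus $Q_h$ is positive definite on the hyperplane $(v,u)=0$.

The Euler–Lagrange equation says that $Q_h(\hat u_h,\cdot)=0$. Therefore $Q_h\ge0$, with kernel spanned by $\hat u_h$. As in (15), the energy of a normalised $\hat v$ exceeds the minimum by $Q_h(\hat v)+\frac\kappa2\|v^2-u_h^2\|^2$. This vanishes only for $\hat v=\pm\hat u_h$. ∎

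## 8. The algorithm and proof of Theorem 4

### A mesh-independent projection

Let $\Lambda$ be three times the energy of any fixed trial function in $\mathbb S$. Let $P$ take cell averages on a fixed auxiliary simplicial mesh of size at most $\pi/\sqrt{20\Lambda}$, and let $n$ be its rank. Then

$$4\Lambda\|w-Pw\|^2\le\tfrac15\|\nabla w\|^2\le q(w)\qquad(w\in H_0^1).$$

For $\hat v\in X$, Lemma 4.2 and Cauchy–Schwarz give

$$
\|v-Pv\|^2\le\Big(\sqrt{q(w)/(4\Lambda)}+Ch^s\delta\Big)^2\le\Big(\frac1{4\Lambda}+Ch^{2s}\Big)q_h(\hat v).
$$

So (9) holds on $X_h$ for all $h\le h_0$. On a given mesh, (9) is a matrix inequality that can be checked directly.

### The convex subproblems

Put $\Phi(c)=\min_{X_h}\Psi_c$. This function is invariant under $c\mapsto e^{i\theta}c$. For any $\vartheta\in[0,\Lambda]$ and $g\in\mathcal P_{3k+3}$,

$$
\Phi(c)\ge\min_{\hat v\in X_h}\Big[q_h(\hat v)+J_2(v)+\tfrac\kappa2\Big(4\operatorname{Re}(g,v)-3\int_\Omega|g|^{4/3}\Big)+\vartheta\chi_c(v)\Big].
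$$

By (9), evaluating the right side requires one positive definite linear system. The bracket is strongly convex in $\hat v$ and concave in $(\vartheta,g)$. By the minimax theorem, the supremum of these lower bounds is $\Phi(c)$. Any $\hat v$ gives the upper bound $\Psi_c(\hat v)$. Thus $\Phi(c)$ can be enclosed to any accuracy by convex optimisation.

### The algorithm

Let $\operatorname{dist}(c,c')=\min_\theta\|c-e^{i\theta}c'\|$ and $r_j=2^{-j}$. Start with $\mathcal C_0=\{0\}$. For $j=0,1,\dots$ do the following.

1. For each $c\in\mathcal C_j$, compute $\varphi(c)$ with $\Phi(c)-\Lambda r_j^2\le\varphi(c)\le\Phi(c)$. Put $L_j=\min_{\mathcal C_j}\varphi-\Lambda r_j^2$.
2. Keep those $c$ for which $\varphi(c)\le L_j+3\Lambda r_j^2$.
3. For each kept $c$, choose an $(r_j/4)$-net of at most $9^{2n}$ points in the closed ball of radius $r_j$ about $c$ in $\operatorname{ran}P$. Let $\mathcal C_{j+1}$ be a maximal subset of all these points that is $(r_j/4)$-separated with respect to $\operatorname{dist}$.

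Stop at $j=\lceil\log_2(1/\varepsilon)\rceil$ and return $L=L_j$. For the unshifted energy, subtract $\mu$.

### Correctness

Fix a global discrete minimiser $\hat u_h$. We show by induction that some $c\in\mathcal C_j$ satisfies $\operatorname{dist}(c,Pu_h)\le r_j$. This holds for $j=0$.

For such a $c$, Lemma 5.1(2) gives $\varphi(c)\le E_h+\Lambda r_j^2$. By Lemma 5.1(3), $\Phi\ge E_h$ everywhere. Hence

$$
E_h-2\Lambda r_j^2\le L_j\le E_h .\tag{17}
$$

It follows that $\varphi(c)\le L_j+3\Lambda r_j^2$, so $c$ is kept. Some point of $\mathcal C_{j+1}$ is then within distance $r_j/4+r_j/4=r_{j+1}$ of $Pu_h$. This closes the induction, and (17) gives the stated bounds on $L$.

### The number of subproblems

The set $\mathcal C_j$ is $(r_j/2)$-separated and lies in a ball of radius $2$ in a space of real dimension $2n$. Comparing volumes gives $\#\mathcal C_j\le(1+8/r_j)^{2n}$. Summing over $j$ gives the bound $C\varepsilon^{-2n}$.

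Now assume (G). By Theorem 2(1), we may assume $E_h\ge E/2$. A kept point $c\in\mathcal C_j$ satisfies $\Phi(c)\le E_h+4\Lambda r_j^2$. Let $\hat m$ minimise $\Psi_c$ and put $t=\|m\|^2$. Lemma 5.1(3) gives

$$
|1-t|+\|Pm-c\|^2\lesssim r_j^2 .
$$

There is a mesh-independent $j_0$ such that $t\ge\frac12$ and $16\Lambda r_j^2\le1$ for $j\ge j_0$. For these $j$, the same lemma gives

$$\mathcal E_h(\hat m/\sqrt t)\le E_h+16\Lambda r_j^2\le E+16\Lambda r_j^2.$$

By (10), $m/\sqrt t$ lies within $C(r_j+\eta_h)$ of a ground state in $L^2$. Consequently

$$
\min_l\operatorname{dist}(c,Pu_l)\lesssim r_j+\eta_h .
$$

After multiplication by suitable phases, the kept points therefore lie in finitely many balls of radius $C(r_j+\eta_h)$, one for each $u_l$. They remain $(r_j/2)$-separated. Comparing volumes again,

$$
\#\mathcal C_{j+1}\lesssim(1+\eta_h/r_j)^{2n}\qquad(j\ge j_0).
$$

If $\varepsilon\ge\eta_h$, this is bounded independently of $j$ and of the mesh until the algorithm stops. The levels $j\le j_0$ contribute a constant. The total is therefore at most $C\log(1/\varepsilon)$. Finally, (17) and Theorem 2(2) give $E-L\lesssim\eta_h^2+\varepsilon^2\lesssim\varepsilon^2$. ∎

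## 9. Limitations

The guarantees assume that integrals and linear algebra are exact or rigorously enclosed. No numerical experiments are reported here. In three dimensions with rotation, the optimal rate is proved only under (G). The constants in Theorem 4 are independent of the mesh but grow at least exponentially in $n$, which is of order $\Lambda^{d/2}$. For rotating condensates of large energy, Theorem 4 is thus a complexity result and not yet a practical algorithm. Theorems 1–3 do not involve this search.

## References

* [BCD+] A. Bordignon, É. Cancès, G. Dusson, G. Kemlin, R. A. Lainez Reyes, B. Stamm, *Fully guaranteed and computable error bounds on the energy for periodic Kohn–Sham equations with convex density functionals*, arXiv:2409.11769.
* [Be] M. Bebendorf, *A note on the Poincaré inequality for convex domains*, Z. Anal. Anwend. 22 (2003).
* [BNZ] C. Băcuţă, V. Nistor, L. Zikatanov, *Improving the rate of convergence of 'high order finite elements' on polygons and domains with cusps*, Numer. Math. 100 (2005).
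* [CCM] É. Cancès, R. Chakir, Y. Maday, *Numerical analysis of nonlinear eigenvalue problems*, J. Sci. Comput. 45 (2010).
* [CEP] C. Carstensen, A. Ern, S. Puttkammer, *Guaranteed lower bounds on eigenvalues of elliptic operators with a hybrid high-order method*, Numer. Math. 149 (2021).
* [CS] C. Carstensen, T. Stiebert, *Old and new Schrödinger eigenvalue localisation*, arXiv:2604.21074.
* [EGSV] A. Ern, T. Gudi, I. Smears, M. Vohralík, *Equivalence of local- and global-best approximations, a simple stable local commuting projector, and optimal hp approximation estimates in H(div)*, IMA J. Numer. Anal. 42 (2022).
* [GHLP] D. Gallistl, M. Hauck, Y. Liang, D. Peterseim, *Mixed finite elements for the Gross–Pitaevskii eigenvalue problem: a priori error analysis and guaranteed lower energy bound*, IMA J. Numer. Anal. 45 (2025).
* [Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
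* [HC] B. Houska, B. Chachuat, *Global optimization in Hilbert space*, Math. Program. 173 (2019).
* [HL] M. Hauck, Y. Liang, *A hybrid high-order method for the Gross–Pitaevskii eigenvalue problem*, arXiv:2506.19944.
* [HY] P. Henning, M. Yadav, *On discrete ground states of rotating Bose–Einstein condensates*, arXiv:2303.00402.
* [JK] D. Jerison, C. Kenig, *The inhomogeneous Dirichlet problem in Lipschitz domains*, J. Funct. Anal. 130 (1995).
* [KTT] H. Konno, P. T. Thach, H. Tuy, *Optimization on Low Rank Nonconvex Structures*, Kluwer, 1997.
* [LZ] W. Lu, Q. Zhai, *The weak Galerkin method for a class of Gross–Pitaevskii type eigenvalue problems*, arXiv:2605.29264.
* [Se] R. Seiringer, *Gross–Pitaevskii theory of the rotating Bose gas*, Comm. Math. Phys. 229 (2002).
* [Tr] N. T. Tran, *Lower eigenvalue bounds with hybrid high-order methods*, preprint, 2024.
* [WS] A. Weinstein, W. Stenger, *Methods of Intermediate Problems for Eigenvalues*, Academic Press, 1972.
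* [ZZC] C. Zhang, H. Zhu, W. Chen, *Nonconforming finite element approximation and energy lower bound estimation for the Gross–Pitaevskii energy functional*, arXiv:2605.23334.
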